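\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Dilations without the Ore condition]{Dilations and full corners without the Ore condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a submonoid that generates a discrete group $G$. We determine exactly when Laca's dilation and full corner theorems, proved for $G=S^{-1}S$, remain true. The answer is given in terms of the $S$-invariant subsets of $G$ that are connected in the order defined by $S$. Every action of $S$ by injective endomorphisms of a C*-algebra dilates to an action of $G$ if and only if finite intersections of such sets are connected. Every (twisted) crossed product by such an action is canonically a full corner in the crossed product of a dilation if and only if arbitrary intersections are connected. Minimal dilations are always unique if and only if $G=S^{-1}S$. We decide these conditions for all Artin monoids and verify the first one for cycle-free presentations. A countable monoid that fails the first condition in its universal group acts on the CAR algebra by unital endomorphisms with zero crossed product.
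\end{abstract}
\maketitle

\section*{Introduction}

A standard way to study a crossed product by endomorphisms is to realize it as a corner in a crossed product by automorphisms. Following work of Stacey \cite{sta} and Murphy \cite{mur} on abelian semigroups, Laca \cite[Theorems 2.1.1 and 2.2.1]{laca} did this for Ore semigroups, those that embed in a group $G$ with $G=S^{-1}S$. He proved that an action of such a semigroup by injective endomorphisms of a unital C*-algebra $A$ has a minimal automorphic dilation $(B,G,\beta)$, that the dilation is unique, and that $A\rtimes S$ is a full corner in $B\rtimes G$. Later developments such as \cite{lar-li,dfk,sun} keep the Ore hypothesis for this construction, since it rests on a direct limit. Li \cite{li} obtained full corners under his Toeplitz condition, but for crossed products built from automorphic actions and the ideal structure of $S$.

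Our purpose is to find the exact range of each of the three conclusions. Call $X\subset G$ \emph{invariant} if $SX\subset X$, and \emph{connected} if any two of its points can be joined inside $X$ by steps $x\mapsto s^{\pm1}x$ with $s\in S$. For actions by injective endomorphisms we prove the following.
\begin{itemize}
\item Dilations always exist if and only if the intersection of \emph{any two} connected invariant sets is connected (Theorem \ref{exist}).
\item The semigroup crossed product is always, canonically, a full corner in the crossed product of a dilation if and only if the intersection of \emph{any family} of connected invariant sets is connected (Theorem \ref{corner}).
\item Minimal dilations are always unique if and only if \emph{every} invariant set is connected, which is the Ore condition (Proposition \ref{unique}).
\end{itemize}
Nothing is assumed about amenability or about the ranges of the endomorphisms, and circle-valued multipliers are allowed. The three conditions are distinct. The free monoid $\F_2^+$ satisfies the first two, $\N\times\F_2^+$ only the first, and $\F_2^+\times\F_2^+$ none.

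Two earlier works are close to the first result. Chen \cite{chen} characterized the finitely generated diagram shapes that can be completed by repeated amalgamation. For a finite poset his condition is that all upward closed subsets be simply connected, and for diagrams of sets he has a criterion, in terms of inverse categories, valid for all shapes. Our first condition is modelled on his. The poset here is infinite and need not have minimal elements, so we replace his induction by an approximation with finite trees. Brice\~no, Bustos-Gajardo and Donoso-Echenique \cite{bbd} studied invertible extensions of surjective actions on spaces, and showed that only the universal group of $S$ can serve for all actions. The version of that paper available to us also asserts, in Corollary 3.7, that the universal group always does serve. Theorem \ref{exist} contradicts this assertion, and Example \ref{f2f2} gives a counterexample that can be checked by hand.

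The second result requires a unitary dilation of an isometric representation whose compressions are words in the given isometries. Our construction extends the familiar product formula for positive definite functions on free products \cite{boz}. The use of chordal graphs for completion problems comes from \cite{gjsw}, and was applied to amenable groups by Bakonyi and Timotin \cite{bak-tim}. They obtain invariance by averaging, whereas our completion is canonical.

The last section contains examples, including a complete classification for Artin monoids.

\section{Preliminaries}

Throughout, $G$ is a discrete group and $S$ is a submonoid that generates $G$ as a group. In every action the identity of $S$ acts as the identity map. We call $G$ the \emph{universal group} of $S$ if every homomorphism from $S$ to a group extends to $G$.

\subsection{Unicoherent semigroups.}

Write $x\preceq y$ if $y\in Sx$. This preorder on $G$ is preserved by right translations. A \emph{path} is a finite sequence in which consecutive terms are comparable. A set $X\subset G$ is \emph{connected} if any two of its points are joined by a path in $X$; in particular the empty set is connected. It is \emph{invariant} if $SX\subset X$.

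The sets $G$, $Sx$, and $S\gamma$ for a path $\gamma$, are connected and invariant. The components of an invariant set are invariant, and two disjoint invariant sets contain no comparable pair. Hence an invariant set is connected exactly when it is not the union of two disjoint nonempty invariant sets. If $X$ is connected and invariant and $f$ is an $S$-equivariant map from $X$ to a $G$-set, then
\begin{equation}\label{const}
x^{-1}f(x)\quad\text{is independent of }x\in X,
\end{equation}
because this expression does not change when $x$ is replaced by $sx$.

\begin{definition}
We say that $S$ is \emph{unicoherent} in $G$ if the intersection of any two connected invariant sets is connected, and \emph{completely unicoherent} if the intersection of any family of connected invariant sets is connected.
\end{definition}

The word is borrowed from continuum theory. Complete unicoherence is equivalent to the existence, for all $x,y\in G$, of a smallest connected invariant set containing $x$ and $y$; we denote this set by $[x,y]$. The equality $G=S^{-1}S$ says that $Sx\cap Sy\ne\emptyset$ for all $x,y\in G$, or equivalently that all invariant sets are connected. So Ore semigroups are completely unicoherent.

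The \emph{intersection graph} of a family of sets joins two indices when the corresponding sets meet. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{lemma}\label{chordal}
Suppose $S$ is unicoherent, and let $X_1,\dots,X_n$ be nonempty connected invariant sets. Their intersection graph is chordal. If they meet pairwise, they have a common point.
\end{lemma}

\begin{proof}
Suppose $X_1,\dots,X_m$ form an induced cycle with $m\ge4$. Then $X_2\cup\dots\cup X_m$ is connected, but its intersection with $X_1$ is the disjoint union of the nonempty invariant sets $X_1\cap X_2$ and $X_1\cap X_m$. This contradicts unicoherence.

Now suppose the sets meet pairwise, and let $k\geq3$. The set $X_1\cap(X_2\cup X_k)$ is connected, so $X_1\cap X_2$ meets $X_1\cap X_k$. Thus the connected invariant sets $X_1\cap X_2,X_3,\dots,X_n$ meet pairwise, and we conclude by induction.
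\end{proof}

The next lemma will do the work that upper bounds do in a direct limit.

\begin{lemma}\label{tree}
Suppose $S$ is unicoherent and $F\subset G$ is finite and nonempty. There are a finite tree $T$, a labelling $\ell$ of its vertices by elements of $G$, and nonempty subtrees $T_x$ for $x\in F$, such that
\begin{enumerate}
\item adjacent vertices have comparable labels;
\item $\ell(T_x)\subset Sx$; and
\item $T_x\cap T_y\neq\emptyset$ if and only if $Sx\cap Sy\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal cliques of a finite chordal graph can be made the vertices of a tree in such a way that the cliques containing any given vertex span a subtree \cite{gav}. Apply this to the intersection graph of $(Sx)_{x\in F}$. By Lemma \ref{chordal} we may label each maximal clique $C$ by a point $\ell(C)\in\bigcap_{x\in C}Sx$.

If $C$ and $C'$ are adjacent in the tree, then $\ell(C)$ and $\ell(C')$ lie in the connected set $\bigcap_{x\in C\cap C'}Sx$, which is understood to be $G$ if $C\cap C'=\emptyset$. Join them by a path in that set, subdivide the edge $CC'$, and label the new vertices by the terms of the path. Let $T$ be the resulting tree, and let $T_x$ be the subdivision of the subtree spanned by the cliques containing $x$. Then (1) and (2) hold by construction. Property (3) follows from (2) and the fact that every edge of a finite graph lies in a maximal clique.
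\end{proof}

\subsection{Multipliers and isometries.}

A \emph{multiplier} on $S$ is a function $\lambda:S\times S\to\T$ satisfying $\lambda(r,s)\lambda(rs,t)=\lambda(r,st)\lambda(s,t)$, normalized by $\lambda(1,1)=1$. An \emph{isometric $\lambda$-representation} is a family of isometries with $V_sV_t=\lambda(s,t)V_{st}$.

\begin{proposition}\label{mult}
If $S$ is unicoherent, restriction $H^n(G,\T)\to H^n(S,\T)$ is an isomorphism for every $n$, and every multiplier on $S$ extends to $G$.
\end{proposition}

\begin{proof}
For invariant $X$, let $C_n(X)$ be the free abelian group on the sequences $x_0\succeq\dots\succeq x_n$ in $X$, with the usual alternating boundary. Such a sequence lies in $X$ as soon as $x_n$ does. Hence $C_*(X\cup Y)=C_*(X)+C_*(Y)$ and $C_*(X\cap Y)=C_*(X)\cap C_*(Y)$, and there is a Mayer--Vietoris sequence. The reduced homology of $Sx$ vanishes, since $Sx$ has a least element.

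We show by induction on $n$ that $\tilde H_n(X)=0$ for all nonempty connected invariant $X$. This is clear for $n=0$. For $n\geq 1$, an $n$-cycle in $X$ is supported in $X_m$, where $x_1,\dots,x_m$ is a suitable path in $X$ and $X_k=Sx_1\cup\dots\cup Sx_k$. In the exact sequence
$$
H_n(X_{k-1})\oplus H_n(Sx_k)\to H_n(X_k)\to\tilde H_{n-1}(X_{k-1}\cap Sx_k)
$$
the last group vanishes, because $X_{k-1}\cap Sx_k$ is nonempty, connected and invariant. So $H_n(X_k)=0$ for $k=1,\dots,m$ in turn, and the cycle is a boundary.

Thus $C_*(G)$, with $G$ acting by right translation, is a free resolution of $\Z$. Its inclusion in the standard resolution, spanned by all sequences in $G$, is therefore an equivariant homotopy equivalence. The invariant cochains on $C_n(G)$ are the functions of $(x_0x_1^{-1},\dots,x_{n-1}x_n^{-1})\in S^n$, and the inclusion induces restriction. This proves the first claim. In particular a multiplier on $S$ is the restriction of a cocycle on $G$ times the coboundary of a function $S\to\T$, and that function can be extended arbitrarily to $G$.
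\end{proof}

A \emph{chain} from $x$ to $y$ is a sequence $x=z_0,\dots,z_n=y$ with $Sz_{j-1}\cap Sz_j\neq\emptyset$ for all $j$. When $S$ is completely unicoherent, we call a chain \emph{taut} if it lies in $[x,y]$ and is a shortest chain from $x$ to $y$ in that set. Taut chains exist because paths are chains, and right translates of taut chains are taut. By minimality, a taut chain satisfies
\begin{equation}\label{induced}
Sz_i\cap Sz_j=\emptyset\qquad\text{when }|i-j|\ge2 .
\end{equation}

\begin{theorem}\label{unitary}
Suppose $S$ is completely unicoherent. Let $\mu$ be a multiplier on $G$ with restriction $\lambda$ to $S$, and let $V$ be an isometric $\lambda$-representation on $H$. There is a unitary $\mu$-representation $U$ of $G$ on a Hilbert space $\mathcal H\supset H$ such that
\begin{enumerate}
\item[(i)] $U_s|_H=V_s$ for $s\in S$;
\item[(ii)] the subspaces $U_x^*H$, $x\in G$, span a dense subspace of $\mathcal H$; and
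\item[(iii)] the projections $P_x$ onto $U_x^*H$ satisfy $P_{z_0}P_{z_n}=P_{z_0}P_{z_1}\cdots P_{z_n}$ for every taut chain.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $\mu=1$. When $Sx\cap Sy\ne\emptyset$, put
$$
k(x,y)=V_{wx^{-1}}^*V_{wy^{-1}},\qquad w\in Sx\cap Sy .
$$
This does not change when $w$ is replaced by $sw$. Since $Sx\cap Sy$ is connected, it is independent of $w$. We claim that for every finite $F\subset G$ there are isometries $I_x$, $x\in F$, of $H$ into a common Hilbert space such that
\begin{equation}\label{markov}
I_{z_0}^*I_{z_n}=k(z_0,z_1)\cdots k(z_{n-1},z_n)
\end{equation}
for every taut chain contained in $F$.

Take $T$, $\ell$ and $T_x$ from Lemma \ref{tree}. For adjacent vertices put $C(t,t')=k(\ell(t),\ell(t'))$; this is a contraction with adjoint $C(t',t)$. There are isometries $J_t$, $t\in T$, of $H$ into a common space such that
\begin{equation}\label{geod}
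J_{t_0}^*J_{t_m}=C(t_0,t_1)\cdots C(t_{m-1},t_m)
\end{equation}
for every geodesic $t_0,\dots,t_m$ in $T$. Indeed, we may build $T$ one leaf at a time. When a leaf $t'$ is attached at $t$, we add a new orthogonal copy of $H$ and put $J_{t'}h=J_tCh\oplus(1-C^*C)^{1/2}h$, where $C=C(t,t')$.

If $t,t'$ are adjacent and $\ell(t)=s\ell(t')$ with $s \in S$, then $J_t^*J_{t'}=V_s$ is an isometry, which forces $J_{t'}=J_tV_s$. Since $T_x$ is a subtree, it follows that
$$
I_x=J_tV_{\ell(t)x^{-1}}
$$
does not depend on $t\in T_x$. If $Sx\cap Sy\neq\emptyset$, a choice of $t\in T_x\cap T_y$ gives $I_x^*I_y=k(x,y)$.

Let $z_0,\dots,z_n$ be a taut chain in $F$, and fix $0<j<n$. By \eqref{induced}, the subtrees $L=\bigcup_{i<j}T_{z_i}$ and $R=\bigcup_{i>j}T_{z_i}$ are disjoint. Let $\gamma$ be the shortest geodesic from $L$ to $R$, endpoints included. Every geodesic from $L$ to $R$ contains $\gamma$. In particular $\gamma\subset T_{z_j}$, because $T_{z_j}$ meets both $L$ and $R$. The invariant set
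$$
S\ell(\gamma)\cup\bigcup_{i\ne j}Sz_i
$$
is connected and contains $z_0$ and $z_n$. Hence it contains $[z_0,z_n]$, and so it contains $z_j$. We cannot have $z_j\in Sz_i$ with $i\ne j$, for then $Sz_i$ would meet both $Sz_{j-1}$ and $Sz_{j+1}$, against \eqref{induced}. Therefore $\ell(t)\preceq z_j$ for some $t\in\gamma$.

Since $t\in T_{z_j}$, we also have $z_j\preceq\ell(t)$. So $\ell(t)z_j^{-1}$ is invertible in $S$, and $J_tJ_t^*=I_{z_j}I_{z_j}^*$. By \eqref{geod}, $J_r^*J_{r'}=J_r^*J_tJ_t^*J_{r'}$ for $r\in L$ and $r'\in R$. Hence
$$
I_{z_{j-1}}^*I_{z_n}=I_{z_{j-1}}^*I_{z_j}I_{z_j}^*I_{z_n}=k(z_{j-1},z_j)\,I_{z_j}^*I_{z_n}.
$$
Using this for $j=1,\dots,n-1$ proves the claim.

For arbitrary $x,y\in G$, define $k(x,y)$ to be the right side of \eqref{markov} for a taut chain from $x$ to $y$. The claim, applied to a set containing two such chains, shows that the choice does not matter. Applied to a set containing a taut chain for each pair from a given finite set, it shows that $k$ is a positive definite kernel. Also $k(x,x)=1$ and $k(xg,yg)=k(x,y)$.

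The Kolmogorov decomposition of $k$ gives isometries $I_x:H\to\mathcal H$, now for all $x\in G$, whose ranges span a dense subspace and which satisfy $I_x^*I_y=k(x,y)$. By invariance, $U_gI_x=I_{xg^{-1}}$ defines a unitary representation of $G$. Identify $H$ with $I_1H$. Since $I_1^*U_sI_1=k(1,s^{-1})=V_s$ is an isometry, (i) holds. Since $I_x=U_x^*I_1$, so does (ii). Finally $P_x=I_xI_x^*$, so (iii) is the definition of $k$.

For general $\mu$, let $G_\mu=\T\times G$ be the discrete group with product $(\zeta,g)(\eta,h)=(\zeta\eta\mu(g,h),gh)$, and let $S_\mu=\T\times S$. The preorder of $G_\mu$ is pulled back from $G$. Thus $S_\mu$ is completely unicoherent, and $z\mapsto(1,z)$ preserves taut chains. Apply the untwisted case to the representation $(\zeta,s)\mapsto\zeta V_s$ to get a representation $U'$ of $G_\mu$. The central element $(\zeta,1)$ acts as the scalar $\zeta$ on $H$, and hence on $\mathcal H$ by (ii). So $U_g=U'_{(1,g)}$ is as required.
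\end{proof}

\subsection{Crossed products and dilations.}\label{cp}

Let $\alpha$ be an action of $S$ by endomorphisms, not necessarily unital, of a C*-algebra $A$. A \emph{dilation} of $\alpha$ consists of an action $\beta$ of $G$ by automorphisms of a C*-algebra $B$ and an injective homomorphism $i:A\to B$ with $\beta_s\circ i=i\circ\alpha_s$ for $s\in S$. It is \emph{minimal} if the algebras $\beta_g(i(A))$ generate $B$. If $G=S^{-1}S$, each of these lies in a member of the directed family $(\beta_s^{-1}(i(A)))_{s\in S}$, so this is minimality in the sense of \cite{laca}.

Suppose $A$ is unital. A \emph{covariant representation} with multiplier $\lambda$ consists of a unital representation $\pi$ of $A$ and an isometric $\lambda$-representation $V$ with $V_s\pi(a)V_s^*=\pi(\alpha_s(a))$. The crossed product $A\rtimes_{\alpha,\lambda}S$ is the C*-algebra, possibly zero, generated by a universal covariant representation.

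Suppose we are given a dilation and a multiplier $\mu$ on $G$ extending $\lambda$. Let $u_g$ be the canonical unitary multipliers of the full twisted crossed product $B\rtimes_{\beta,\mu}G$, and put $p=i(1)$ and $v_s=u_sp$. Then $v_s=i(\alpha_s(1))u_s=pv_s$, and $(i,v)$ is covariant in the corner determined by $p$. It induces the \emph{canonical homomorphism}
$$
\Phi:A\rtimes_{\alpha,\lambda}S\longrightarrow p(B\rtimes_{\beta,\mu}G)p .
$$
In particular, $A$ then embeds in $A\rtimes_{\alpha,\lambda}S$.

\section{Automorphic dilations.}

Every action $\alpha$ has a natural candidate for a dilation. Let $B_u$ be the universal C*-algebra generated by the ranges of homomorphisms $j_x:A\to B_u$, $x\in G$, subject to
\begin{equation}\label{cocone}
j_{sx}\circ\alpha_s=j_x,\qquad s\in S,\ x\in G .
\end{equation}
The formula $\beta_g\circ j_x=j_{xg^{-1}}$ defines an action of $G$, and $i=j_1$ satisfies $\beta_s\circ i=j_{s^{-1}}=i\circ\alpha_s$. We first decide when $i$ is injective. We then pass to a quotient of $B_u$ in which the corner has the right size.

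\subsection{Existence and uniqueness.}

We use the amalgamation property of C*-algebras: given injective homomorphisms $\phi_k:C\to A_k$, $k=1,2$, there are injective homomorphisms $\psi_k$ of $A_k$ into a common C*-algebra with $\psi_1\phi_1=\psi_2\phi_2$. See \cite{bla,ped}; the general case follows from the unital one by adjoining units. If the $A_k$ are commutative, the common algebra can be chosen commutative, by adjoining units and taking the fibre product of the spectra.

\begin{theorem}\label{exist}
The following are equivalent.
\begin{enumerate}
\item $S$ is unicoherent in $G$.
\item Every action of $S$ by injective endomorphisms of a C*-algebra has a minimal dilation.
\item Every action of $S$ by injective unital endomorphisms of a commutative unital C*-algebra has a dilation.
\item Every set on which $S$ acts by injections embeds equivariantly in a $G$-set.
\end{enumerate}
When they hold, $G$ is the universal group of $S$, and the dilation in \textup{(2)} can be chosen commutative if the given algebra is commutative.
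\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $F\subset G$ be finite and nonempty, and take $T$, $\ell$ and $T_x$ from Lemma \ref{tree}. There are a C*-algebra $C_F$ and injective homomorphisms $\theta_t:A\to C_F$, $t\in T$, such that $\theta_{t'}=\theta_t\circ\alpha_s$ whenever $t,t'$ are adjacent and $\ell(t)=s\ell(t')$ with $s\in S$. To see this, attach leaves one at a time, and let $t'$ be a new leaf at $t$. If $\ell(t)=s\ell(t')$, define $\theta_{t'}=\theta_t\circ\alpha_s$. Otherwise $\ell(t')=s\ell(t)$, and amalgamating $\theta_t$ with $\alpha_s:A\to A$ gives a larger algebra and an injective $\theta_{t'}$ with $\theta_{t'}\circ\alpha_s=\theta_t$. If the two labels are comparable in both directions, then $s$ is invertible in $S$ and the two requirements coincide.

For $x\in F$, the injective homomorphism $j_x^F=\theta_t\circ\alpha_{\ell(t)x^{-1}}$ is independent of $t\in T_x$. If $x,sx\in F$, a choice of $t\in T_x\cap T_{sx}$ gives $j^F_{sx}\circ\alpha_s=j^F_x$. Put $j_x^F=0$ for $x\notin F$, and direct the finite sets by inclusion. The maps $a\mapsto(j_x^F(a))_F$ induce isometric homomorphisms from $A$ to
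$$
\textstyle\prod_FC_F\big/\{(c_F):\lim_F\|c_F\|=0\},
$$
and these satisfy \eqref{cocone}. Hence $i:A\to B_u$ is injective. If $A$ is commutative, all the $C_F$ can be taken commutative, so $A$ also embeds in the abelianization of $B_u$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). If $S$ acts by injections on $\Omega$, it acts on the unitization of $c_0(\Omega)$ by the injective unital endomorphisms $\delta_\omega\mapsto\delta_{s\omega}$. For any dilation, $\omega\mapsto i(\delta_\omega)$ is an equivariant embedding of $\Omega$ in the $G$-set $B$.

(4)$\Rightarrow$(1). Suppose $X$ and $Y$ are connected and invariant, and $X\cap Y$ is the disjoint union of nonempty invariant sets $Z_0$ and $Z_1$. Take copies $X_\epsilon$ of $X$ and $Y_\epsilon$ of $Y$ for $\epsilon\in\Z/2$. Form $\Omega$ by gluing $X_\epsilon$ to $Y_\epsilon$ along $Z_0$ and to $Y_{\epsilon+1}$ along $Z_1$. Then $S$ acts on $\Omega$, and the projection $q:\Omega\to X\cup Y$ is equivariant and two-to-one. Each $s$ maps the fibre over $x$ bijectively to the fibre over $sx$, so it acts injectively.

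Let $f$ be an equivariant map from $\Omega$ to a $G$-set. By \eqref{const}, $q(\omega)^{-1}f(\omega)$ is constant on each of the four copies. Each $X_\epsilon$ meets both $Y_0$ and $Y_1$, so it is constant on $\Omega$. Thus $f$ is constant on the fibres of $q$, and is not injective.

Finally, assume (4) and let $\phi$ be a homomorphism from $S$ to a group $\Gamma$. Embed the $S$-set $\Gamma$ in a $G$-set. There $s^{\pm1}$ acts on $\Gamma$ as left multiplication by $\phi(s)^{\pm1}$. So every $g\in G$ acts on $\Gamma$ as a left multiplication, and this extends $\phi$ to $G$.
\end{proof}

Injectivity of the endomorphisms is the usual guarantee that a semigroup crossed product is nonzero. We can now say exactly when the guarantee is valid.

\begin{corollary}\label{zero}
Suppose $G$ is the universal group of $S$. If $S$ is unicoherent, then $A$ embeds in $A\rtimes_{\alpha,\lambda}S$ for every action by injective endomorphisms of a unital C*-algebra and every multiplier. If $S$ is countable and not unicoherent, it has an action $\alpha$ by injective unital endomorphisms of the CAR algebra with $M_{2^\infty}\rtimes_\alpha S=0$.
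\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{exist}, Proposition \ref{mult} and Subsection \ref{cp}. For the second, take the set $\Omega$ from the proof of (4)$\Rightarrow$(1). It is countable, and it is infinite because a finite submonoid of $G$ is a group. Let $A=\bigotimes_\Omega M_2$, with coordinate embeddings $\iota_\omega$, and define $\alpha_s\circ\iota_\omega=\iota_{s\omega}$.

In a covariant representation $(\pi,V)$ on $H$ we have $V_sV_s^*=1$, so $V$ extends to a unitary representation of $G$. Then $\omega\mapsto\pi\circ\iota_\omega$ is an equivariant map to the $G$-set of homomorphisms $M_2\to B(H)$. So $\pi\circ\iota_\omega=\pi\circ\iota_{\omega'}$ for some $\omega\neq\omega'$. These homomorphisms have commuting ranges, so their common range is commutative, and hence zero. As they are unital, $H=0$.
\end{proof}

Two dilations are \emph{isomorphic} if some equivariant isomorphism between them intertwines the embeddings of $A$.

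\begin{proposition}\label{unique}
Every action of $S$ by injective endomorphisms of a unital C*-algebra has at most one minimal dilation, up to isomorphism, if and only if $G=S^{-1}S$.
\end{proposition}

\begin{proof}
Sufficiency is part of \cite[Theorem 2.1.1]{laca}. Suppose $g\notin S^{-1}S$. Let $S$ and $G$ act by left translation on the unitizations of $c_0(S)$ and $c_0(G)$. The two-point sets $\{s,sg\}$, $s\in S$, are pairwise disjoint. So $i(\delta_s)=\delta_s$ and $i'(\delta_s)=\delta_s+\delta_{sg}$ define two unital equivariant embeddings. The minimal dilations they generate are not isomorphic, because $i(\delta_1)\beta_g(i(\delta_1))=0$ while $i'(\delta_1)\beta_g(i'(\delta_1))\geq\delta_g$.
\end{proof}

\subsection{The corner theorem.}

Suppose $S$ is completely unicoherent and acts by injective endomorphisms of a unital C*-algebra $A$. Put $p_x=j_x(1)$, and let $B_m$ be the quotient of $B_u$ by the relations
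\begin{equation}\label{relations}
p_{z_0}p_{z_n}=p_{z_0}p_{z_1}\cdots p_{z_n}\qquad\text{for all taut chains.}
\end{equation}
These relations are permuted by $\beta$, so the action descends to $B_m$. We keep the notation $\beta$, $j_x$, $i$ and $p_x$ in the quotient, and call $(B_m,G,\beta)$ the \emph{Markov dilation}.

\begin{lemma}\label{covrep}
Let $\mu$ be a multiplier on $G$ with restriction $\lambda$. Let $(\pi,V)$ be a covariant representation on $H$ with multiplier $\lambda$, and let $U$ be given by Theorem \ref{unitary}. There is a nondegenerate representation $\tilde\pi$ of $B_m$ on $\mathcal H$ such that $(\tilde\pi,U)$ is covariant and $\tilde\pi\circ i=\pi\oplus0$ on $H\oplus H^\perp$. Moreover, $(B_m,G,\beta)$ is a minimal dilation.
\end{lemma}

\begin{proof}
Put $\rho=\pi\oplus0$. Since $U_s|_H=V_s$, we have $\Ad U_s\circ\rho=\rho\circ\alpha_s$. So the homomorphisms $\rho_x=\Ad U_x^*\circ\rho$ satisfy \eqref{cocone}. Since $\rho_x(1)=P_x$, they satisfy \eqref{relations} by Theorem \ref{unitary}(iii). Hence $\tilde\pi\circ j_x=\rho_x$ defines a representation of $B_m$. It is nondegenerate by (ii), and covariant because $\Ad U_g\circ\rho_x=\rho_{xg^{-1}}$.

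By Corollary \ref{zero} there is a covariant representation with $\pi$ faithful, so $i:A\to B_m$ is injective. Minimality holds by construction.
\end{proof}

\begin{theorem}\label{corner}
The following are equivalent.
\begin{enumerate}
\item $S$ is completely unicoherent in $G$.
\item Every multiplier on $S$ extends to $G$, and every action $\alpha$ of $S$ by injective endomorphisms of a unital C*-algebra $A$ has a minimal dilation $(B,G,\beta)$ with the following property. For every multiplier $\lambda$ on $S$ and every extension $\mu$, the canonical homomorphism
$$
\Phi:A\rtimes_{\alpha,\lambda}S\longrightarrow i(1)(B\rtimes_{\beta,\mu}G)i(1)
$$
is an isomorphism, and the corner is full.
\item Every action of $S$ by injective endomorphisms of a commutative unital C*-algebra has a dilation for which the untwisted canonical homomorphism is surjective.
\end{enumerate}
When they hold, one may take the Markov dilation in \textup{(2)}, so $A\rtimes_{\alpha,\lambda}S$ is Morita equivalent to $B_m\rtimes_{\beta,\mu}G$.
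\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Multipliers extend by Proposition \ref{mult}. Take $B=B_m$, and put
$$
\kappa(x,y)=pu_xu_y^*p=u_xp_xp_yu_y^* .
$$
If $sx=ty$ with $s,t\in S$, then $\kappa(x,y)$ is a scalar multiple of $pu_s^*u_tp=v_s^*v_t$. For a taut chain, \eqref{relations} gives
$$
\kappa(z_0,z_n)=\kappa(z_0,z_1)\cdots\kappa(z_{n-1},z_n).
$$
So $pu_gp=\kappa(g,1)$ lies in the range of $\Phi$ for every $g\in G$.

By minimality, the words $w=u_{g_0}i(a_1)u_{g_1}\cdots i(a_n)u_{g_n}$ with $n\geq1$ span a dense subspace of $B\rtimes_{\beta,\mu}G$. Each of them lies in the ideal generated by $p$, so the corner is full. Also
$$
pwp=(pu_{g_0}p)\,i(a_1)\,(pu_{g_1}p)\cdots i(a_n)\,(pu_{g_n}p),
$$
so $\Phi$ is surjective.

Choose $(\pi,V)$ such that $\pi\times V$ is faithful, and let $(\tilde\pi,U)$ be given by Lemma \ref{covrep}. Then $\tilde\pi\times U$ restricts to a representation $\sigma$ of the corner on $\tilde\pi(p)\mathcal H=H$, with $\sigma(i(a))=\pi(a)$ and $\sigma(v_s)=V_s$. Thus $\sigma\circ\Phi=\pi\times V$, and $\Phi$ is injective.

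(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). By Theorem \ref{exist}, $S$ is unicoherent. Fix $x,y\in G$, and let $\mathcal W$ be the family of connected invariant sets containing both. We must show that $\mathcal W$ has a least member.

Let $\Omega=\{(w,W):w\in W\in\mathcal W\}$, with $S$ acting on the first coordinate. Let $A=\ell^\infty(\Omega)$, and define $\alpha_s(f)$ to be $f\circ s^{-1}$ on $s\Omega$ and zero elsewhere. Take a dilation as in (3), and put $e_{w,W}=i(\delta_{(w,W)})$ and $g=yx^{-1}$. By \eqref{const}, $\beta_g(e_{x,W})=e_{y,W}$, so
$$
\|e_{y,W}(pu_gp)e_{x,W}\|=1\qquad\text{for all }W\in\mathcal W .
$$
Since $\Phi$ is surjective, there are finitely many words $m_1,\dots,m_N$ in the elements $i(a)$, $v_s$, $v_s^*$ such that $\|pu_gp-\sum_km_k\|<1$. Hence for each $W\in\mathcal W$ there is $k$ with $e_{y,W}m_ke_{x,W}\ne0$.

Each word $m_k$ determines a path $\gamma_k$ in $G$ that does not depend on $W$. Start at $x$, read the word from right to left, and multiply on the left by $s$ at a letter $v_s$ and by $s^{-1}$ at a letter $v_s^*$. The elements $i(a)$ commute with $e_{w,W}$, and
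$$
v_se_{w,W}=e_{sw,W}v_s,\qquad
v_s^*e_{w,W}=\begin{cases}e_{s^{-1}w,W}\,v_s^*&\text{if }s^{-1}w\in W,\\0&\text{otherwise.}\end{cases}
$$
The last case holds because $v_s^*=v_s^*i(\alpha_s(1))$. Thus $e_{y,W}m_ke_{x,W}\neq0$ implies that $\gamma_k$ lies in $W$ and ends at $y$.

Let $W_0$ be the intersection of the sets $S\gamma_k$ over those $k$ for which $\gamma_k$ ends at $y$. It is a finite intersection of members of $\mathcal W$, so it belongs to $\mathcal W$ by unicoherence. We have just shown that it is contained in every $W\in\mathcal W$.
\end{proof}

\begin{remark}
For unital endomorphisms, unicoherence already gives $A\rtimes_{\alpha,\lambda}S\cong B_u\rtimes_{\beta,\mu}G$. In that case all the $p_x$ are equal, so $p=1$ and $\Phi$ is surjective. Every covariant $V$ is unitary, and extends to a $\mu$-representation because $G_\mu$ is the universal group of the unicoherent monoid $S_\mu$. Injectivity then follows as above.
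\end{remark}

\begin{remark}
If every isometric representation of $S$ extends to a unitary representation of $G$ on a larger space, then $S$ is unicoherent, as the representations on the spaces $\ell^2(\Omega)$ and Theorem \ref{exist}(4) show. For amenable $G$ the converse follows from Lemma \ref{chordal} and \cite[Theorem 2.1]{bak-tim}, which extends the positive definite function $s^{-1}t\mapsto V_s^*V_t$ from $S^{-1}S$ to $G$. We do not know whether this converse holds for all $G$. None of our results depends on it.
\end{remark}

\section{Examples.}

\subsection{Amalgams and Artin monoids.}

\begin{proposition}\label{amalgam}
Let $G=G_1*_{G_0}G_2$, and let $S_k$ be a generating submonoid of $G_k$ for $k=0,1,2$. Assume $S_0\subset S_1\cap S_2$ and $G_0=S_0^{-1}S_0$, and let $S$ be the monoid generated by $S_1$ and $S_2$.
\begin{enumerate}
\item If $S_1$ and $S_2$ are unicoherent, so is $S$.
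\item If $S_1$ and $S_2$ are completely unicoherent and $G_0$ is trivial, then $S$ is completely unicoherent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $S$ act on $\Omega$ by injections, and embed $\Omega$ in a $G_k$-set $E_k$, equivariantly for $S_k$, for $k=1,2$. In each $E_k$ we have $G_0\Omega=S_0^{-1}\Omega$. Given $r,r'\in S_0$, choose $t,t'\in S_0$ with $tr=t'r'$. Then $r^{-1}\omega=r'^{-1}\omega'$ if and only if $t\omega=t'\omega'$, a condition that does not involve $k$. So the two sets $G_0\Omega$ are identified with one $G_0$-set $E_0\supset\Omega$. Let $E$ be the pushout of the $G$-sets
$$
G\times_{G_1}E_1\longleftarrow G\times_{G_0}E_0\longrightarrow G\times_{G_2}E_2 .
$$
It consists of copies of $E_1$ and $E_2$, indexed by the vertices of the Bass--Serre tree and glued by one partial bijection for each edge. A tree has no cycles, so each copy embeds in $E$. The resulting embedding of $\Omega$ is equivariant for $S_1$ and $S_2$, and Theorem \ref{exist} applies.

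(2) An invariant set is connected exactly when it is connected in the graph with edges $\{x,sx\}$, $s\in S_1\cup S_2$. Write $yx^{-1}=g_n\cdots g_1$ in reduced form, with $g_j\in G_{k_j}$, and put $x_j=g_j\cdots g_1x$. By uniqueness of reduced forms, a simple edge path from $x$ to $y$ passes through $x_0,\dots,x_n$ and stays in $G_{k_j}x_j$ between $x_{j-1}$ and $x_j$. So a connected invariant set containing $x$ and $y$ contains all the $x_j$. For the same reason it meets each coset $G_kz$ in a right translate of a connected $S_k$-invariant subset of $G_k$. By hypothesis, any intersection of such sets contains a path from $x_{j-1}$ to $x_j$ for every $j$.
\end{proof}

Let $S$ and $G$ be the Artin monoid and group of a Coxeter matrix $(m_{ab})$ on a finite set $\Sigma$. A subset $J\subset\Sigma$ is \emph{spherical} if its Coxeter group is finite. We use three standard facts. The monoid $S$ embeds in $G$ \cite{par}. The Artin group $G_J$ of a subset $J$ embeds in $G$ \cite{lek}. Finally, $\bigcap_{a\in J}Sa\neq\emptyset$ if and only if $J$ is spherical, and then $G_J=S_J^{-1}S_J$ \cite{bri-sai}. Let $\Delta$ be the graph on $\Sigma$ that joins distinct $a$ and $b$ when $m_{ab}<\infty$.

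\begin{theorem}\label{artin}
An Artin monoid is unicoherent if and only if $\Delta$ is chordal and all its cliques are spherical. It is completely unicoherent if and only if it is a free product of Artin monoids of spherical type.
\end{theorem}

\begin{proof}
The graph $\Delta$ is the intersection graph of $(Sa)_{a\in\Sigma}$, so the first condition is necessary by Lemma \ref{chordal}. Conversely, a nonempty finite chordal graph has a vertex $a$ whose neighbours form a clique $J$ \cite{dir}. Then $J$ and $J\cup\{a\}$ are spherical, and $G=G_{\Sigma\setminus\{a\}}*_{G_J}G_{J\cup\{a\}}$. Unicoherence follows from Proposition \ref{amalgam}(1) by induction on $|\Sigma|$.

Free products of spherical Artin monoids are completely unicoherent by Proposition \ref{amalgam}(2). Conversely, suppose $a\ne b$ are not adjacent in $\Delta$ but have a common neighbour $c$. The invariant sets $Sa\cup Sc^n\cup Sb$, $n\ge1$, are connected, because $\{a,c\}$ and $\{b,c\}$ are spherical. Word length shows that $\bigcap_nSc^n=\emptyset$, so their intersection is the disconnected set $Sa\cup Sb$. Complete unicoherence therefore forces each component of $\Delta$ to be a clique, and these cliques are spherical by the first part.
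\end{proof}

In particular, the dilation theorem holds for a right-angled Artin monoid exactly when its commutation graph is chordal. The path on three vertices gives $\N\times\F_2^+$, and the square gives $\F_2^+\times\F_2^+$.

\subsection{Cycle-free presentations.}

Suppose $S$ is presented by generators $\Sigma$ and relations $w_r=w_r'$ between nonempty words. Let $L$ be the graph, possibly with loops and multiple edges, that has vertex set $\Sigma$ and, for each $r$, an edge from the last letter of $w'_r$ to the last letter of $w_r$. The presentation is \emph{cycle-free} if $L$ and the corresponding graph of first letters are forests. In that case $S$ embeds in the group with the same presentation, by Adian's theorem \cite{adi,rem}. The argument below, which examines a lowest cell, is in the spirit of \cite{rem,bes-bra}.

\begin{proposition}\label{adian}
Suppose $S$ embeds in the group $G$ with the same presentation, and $L$ is a forest. Then $S$ is unicoherent. If moreover all the words $w_r,w_r'$ have length two and the edges of $L$ are pairwise disjoint, then $S$ is completely unicoherent.
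\end{proposition}

\begin{proof}
No nonempty word represents a unit of $S$, so $\preceq$ is a partial order and $x\prec ax$ for $a\in\Sigma$. Let $K$ be the Cayley complex of $G$, which is simply connected. At each $x\in G$ it has an edge from $x$ to $ax$ for each $a\in\Sigma$, and a $2$-cell for each $r$, bounded by the paths from $x$ obtained by reading $w_r$ and $w'_r$ from right to left. We say that these cells, and the vertex $x$, are \emph{based} at $x$. For a cellular chain $d$ of degree $1$ or $2$, let $d_z$ be its part based at $z$, regarded as a chain in $L$ of one degree less. If $d$ has degree $2$, then
\begin{equation}\label{link}
(\partial d)_z=\partial(d_z)\qquad\text{provided }d_{z'}=0\text{ for all }z'\prec z .
\end{equation}

The cells based in an invariant set $X$ form a subcomplex $K_X$, which is connected exactly when $X$ is. A $1$-cycle in $K_X$ is $\partial d$ for some $2$-chain $d$ in $K$. If $d_z\neq0$ for some $z\notin X$, choose such a $z$ minimal. Everything below $z$ is outside $X$, so \eqref{link} makes $d_z$ a nonzero cycle in the forest $L$, which is impossible. Thus $H_1(K_X)=0$ for all invariant $X$. The Mayer--Vietoris sequence for $K_{X\cup Y}=K_X\cup K_Y$ now shows that $K_{X\cap Y}$ is connected whenever $K_X$ and $K_Y$ are.

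Under the further hypotheses, there is a homomorphism $h:G\to\Z$ sending each generator to $1$. Among the shortest edge paths from $x$ to $y$, choose one, $\gamma$, that maximizes the sum of $h$ over its vertices. Suppose both neighbours of a vertex $z$ on $\gamma$ lie above it, say $az$ and $bz$. Then $a\ne b$. There is no relation $a'a=b'b$ in the presentation, since replacing $z$ by $a'az$ would increase the sum. So $a$ and $b$ lie in different components of $L$.

Let $X$ be a connected invariant set containing $x$ and $y$. Choose an edge path $\gamma'$ from $x$ to $y$ in $K_X$, and write $\gamma-\gamma'=\partial d$. If $\gamma\not\subset X$, take $z$ minimal among the points outside $X$ that lie on $\gamma$ or have $d_z\ne0$. By \eqref{link}, $\gamma_z=\partial(d_z)$. If $z\notin\gamma$, then $d_z$ is a nonzero cycle in $L$. If $z\in\gamma$, then by minimality its neighbours on $\gamma$ have the form $az$ and $bz$, and $\gamma_z=\pm(a-b)$ is a boundary in $L$. Both are impossible. So $S\gamma$ is the smallest connected invariant set containing $x$ and $y$.
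\end{proof}

The dilation theorem therefore holds for every one-relator monoid whose two relation words have different first letters and different last letters. This includes the Baumslag--Solitar monoids $\langle a,b\mid ab^m=b^na\rangle$ with $m,n\ge1$. The corner theorem holds, for instance, for $\langle a,b,c,d\mid ab=cd\rangle$, which is neither an Ore semigroup nor a nontrivial free product.

\subsection{Two monoids for which dilation fails.}

\begin{example}\label{f2f2}
Let $S=\F^+(a,b)\times\F^+(c,d)$, with universal group $G=\F_2\times\F_2$. Put $\Omega=(S\setminus\{1\})\times\Z/2$ and
$$
s(x,\epsilon)=(sx,\epsilon+\sigma(s,x)).
$$
Here $\sigma(s,x)=1$ if $x=(1,wd)$ for some word $w$ and the first coordinate of $s$ ends in $a$, and $\sigma(s,x)=0$ otherwise. Then $\sigma(ts,x)=\sigma(t,sx)+\sigma(s,x)$ for $x\ne1$, so $S$ acts on $\Omega$ by injections. We have
$$
c(a,0)=a(c,0),\quad b(c,0)=c(b,0),\quad d(b,0)=b(d,0),\quad a(d,0)=d(a,1).
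$$
In a $G$-set containing $\Omega$ these relations would give
$$
a^{-1}(a,0)=c^{-1}(c,0)=b^{-1}(b,0)=d^{-1}(d,0)=a^{-1}(a,1),
$$
which is absurd.

Dually, $S$ acts on the right of the Cantor set $\{0,1\}^\Omega$ by the continuous surjections $\xi\mapsto\xi\circ s$. If $\tau$ were an $S$-equivariant map from a right $G$-space $M$ onto this set, then $\omega\mapsto\{m\in M:\tau(m)(\omega)=1\}$ would embed $\Omega$ in the $G$-set of subsets of $M$. So this action has no invertible extension. Since $S$ is isomorphic to its opposite, the same happens for a left action.
\end{example}

\begin{example}
The $ax+b$ semigroup $\Z\rtimes\N^\times$ is an Ore semigroup. Its opposite is the monoid $S$ of matrices
$$
[r;n]=\begin{pmatrix}1&r\\0&n\end{pmatrix},\qquad r\in\Z,\ n\in\N^\times .
$$
Here $S[r;n]=\{[r';n']:r'\in r+n\Z,\ n'\in n\N^\times\}$, so two such sets meet exactly when the corresponding residue classes do. The classes $2\Z$, $3\Z$, $1+2\Z$ and $1+3\Z$ form an induced cycle of length four. By Lemma \ref{chordal}, $S$ is not unicoherent in any group that it generates. By Corollary \ref{zero}, this submonoid of a solvable group acts on the CAR algebra by injective unital endomorphisms that admit no nonzero covariant representation.
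\end{example}

\end{document}
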